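# Counting the breakpoints of the regression quantile process

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how many distinct solutions a linear quantile regression has as the quantile index runs through the unit interval. This number governs the work done by the parametric simplex method in computing the whole regression quantile process. For $n$ observations and a fixed number $p$ of coefficients, Portnoy (1991) proved the bound $O_P(n\log n)$ and noted that growth appears to be linear in practice. We prove that the expected number is of order $n\sqrt p$, with no logarithmic factor. The upper bound holds for independent observations with smooth densities, needs no regression model, and allows $p$ to be almost as large as $n$ when the tails are light. Gaussian data attain it. For fixed $p$ we also find the limit of the expected number divided by $n$. With i.i.d. errors the limit does not depend on the error distribution and lies between $1$ and $\sqrt p$. For Gaussian covariates it equals $(2/\pi)\{\sqrt{p-1}+\arcsin(p^{-1/2})\}$.

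## 1. Introduction

The regression quantiles of Koenker and Bassett (1978) extend order statistics to the linear model. As a function of the quantile index they form a step function, which can be computed exactly by parametric linear programming, one simplex pivot per jump [Koenker and d'Orey (1987)]. The same computation yields the regression rank scores of Gutenbrunner and Jurečková (1992). A sample of size $n$ has $n$ order statistics. This paper asks for the corresponding number $J_n$ in a regression with $p$ coefficients.

The trivial bound is $J_n\le\binom np$. Portnoy (1991) showed that $J_n=O_P(n\log n)$ for fixed $p$ and a random design, and pointed to computational experience suggesting linear growth. His bound is the one quoted in later work [e.g., Jurečková, Schindler and Picek (2017)]. We know of no earlier result that removes the logarithm, identifies a constant or treats growing $p$.

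We obtain the following three results:

(i) a nonasymptotic upper bound of order $n\sqrt p$ for $\mathbb E[J_n]$;

(ii) the exact first-order asymptotics of $\mathbb E[J_n]$ for fixed $p$;

(iii) a lower bound of order $n\sqrt p$ for Gaussian data, valid for all $p\le n/100$.

Thus growth is indeed linear in $n$, but the number of pivots per observation increases with the dimension.

Our starting point is the localization argument in Lemma 5.1 of Kato (2012). That argument controls a regression quantile of growing dimension through its subgradient. Only as many observations as there are coefficients are fitted exactly, the subgradient is monotone, and after conditioning on the design the remaining signs are independent. We use these facts to count solutions instead of locating one. The exactly fitted observations carry weights in $[0,1]$. When the weights stay away from $0$ and $1$ and the other residuals stay away from zero, monotonicity forces distinct solutions apart. A change of variables shows that a fixed proportion of solutions have both margins.

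Several ingredients come from elsewhere. The optimality condition and the finite-sample density of a basic solution are due to Koenker and Bassett (1978), and monotonicity at the mean covariate to Bassett and Koenker (1982). Counting pivots by trading off two kinds of progress appears in the smoothed analysis of Huiberts, Lee and Zhang (2025). Margins on multipliers and slacks are used for this purpose by Bach and Huiberts (2025) and Bach et al. (2026). Those papers perturb the constraints of a general linear program and draw on a random auxiliary objective or lose further factors. Here the box constraints and the intercept are exact, and the parametric direction is dictated by the data, so the margins must be produced in another way. Our lower bound is in the integral-geometric tradition of Borgwardt (1987).

Our conditions are not those of Portnoy (1991), and we do not claim that our theorems formally contain his. The results for the whole interval $(0,1)$ need a smooth positive density. Bounded and nonrandom designs are covered on compact subintervals, and discrete designs are not covered.

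Section 2 defines the quantities to be counted. Section 3 states the main results, and Section 4 evaluates the limit constant. Sections 5–7 contain the proofs.

**Notation.** We write $\|\cdot\|$ for the Euclidean norm, $\mathbf 1$ for a vector of ones, $a\vee b=\max\{a,b\}$ and $a\wedge b=\min\{a,b\}$. The letters $C$ and $c$ denote positive constants that may change from line to line. Null sets are ignored.

## 2. Framework

### 2.1. Bases

Let $d\ge1$, $p=d+1$ and $n\ge2p$. We observe $V_j=(z_j',y_j)'\in\mathbb R^{d}\times\mathbb R$ for $j=1,\dots,n$. Put $x_j=(1,z_j')'$, denote sample means by bars, and let $\tilde z_j=z_j-\bar z$. A regression quantile at level $u\in(0,1)$ is a minimizer of
$$S_u(\beta)=\sum_{j=1}^n\rho_u(y_j-x_j'\beta),\qquad \rho_u(r)=\{u-1(r<0)\}r .$$

A *basis* is a set $h$ of $p$ indices such that the matrix $X_h$ with rows $x_i'$, $i\in h$, is nonsingular. It determines the exact fit $\beta_h=X_h^{-1}y_h$, its residuals $r_j=y_j-x_j'\beta_h$, and its height $q_h=\bar x'\beta_h$ at the mean covariate. The responses will always have a density given the covariates, so $r_j\ne0$ for $j\notin h$. Let
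$$B=\{j:r_j<0\},\qquad A=\{j:r_j>0\},\qquad k=|B|,\qquad l=|A|.$$

### 2.2. Certificates

For $w\in[0,1]^h$, define $a\in[0,1]^n$ by $a_j=1$ on $B$, $a_i=w_i$ on $h$ and $a_j=0$ on $A$. The subgradient condition says that $\beta_h$ minimizes $S_u$ if and only if $\sum_j(u-a_j)x_j=0$ for some such $w$. Equivalently,
$$\sum_{j\in B}\tilde z_j+\sum_{i\in h}w_i\tilde z_i=0,\qquad nu=k+\sum_{i\in h}w_i. \tag{2.1}$$
We then call $w$ a *certificate* for $h$ at level $u$.

For $\mathcal U\subset(0,1)$, let $J_n(\mathcal U)$ be the number of bases having a certificate at some level in $\mathcal U$, and put $J_n=J_n((0,1))$. When the data have a joint density, the regression quantile process has exactly $J_n-1$ breakpoints.

These counts are unchanged by a nonsingular affine transformation of $z$, by positive rescaling of $y$, and by adding an affine function of $z$ to $y$. It is therefore enough that our assumptions hold after such a transformation.

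## 3. Rates of growth

We first allow $p$ to vary with $n$. Let $C_1\ge1$ be a constant.

**(A1)** $V_1,\dots,V_n$ are independent. Each $V_j$ has a positive $C^2$ density $\pi_j$ with $\nabla^2\log\pi_j\succeq-I_p$.

**(A2)** For all $j$ and all unit vectors $\theta$, $\mathbb E\exp\{(\theta'z_j)^2/C_1^2\}\le2$ and $\mathbb E|y_j|^3\le C_1^3$.

Assumption (A1) limits how sharply the densities can peak. It holds for any distribution convolved with a standard normal one. After rescaling, it also holds for Gaussian covariates with independent normal, logistic or Student errors. The observations need not be identically distributed, and no conditional quantile need be linear.

**Theorem 3.1.** *Suppose that (A1) and (A2) hold. Then, with $C$ depending only on $C_1$,*
$$\mathbb E[J_n]\le Cn\sqrt p+Cp\sqrt n\,(\log n)^{3/2}\Big(1+\mathbb E\max_j|y_j|\Big).$$
*Moreover, for every $\tau\in(0,1/2)$,*
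$$\mathbb E[J_n([\tau,1-\tau])]\le C_\tau\, n\sqrt p,$$
*where $C_\tau$ depends only on $C_1$ and $\tau$.*

The second term in the first bound comes from levels within $O(p/n)$ of the endpoints. It is $o(n)$ for fixed $p$, because $\mathbb E\max_j|y_j|\le C_1n^{1/3}$. For uniformly sub-Gaussian responses, $\mathbb E[J_n]\le Cn\sqrt p$ whenever $p\le n/\log^4n$.

We next fix $p$ and an interval $\mathcal U=[u_L,u_U]\subset(0,1)$, and condition on the design. The $z_j$ are now nonrandom and may depend on $n$. The $y_j$ are independent, with distribution functions $F(\cdot\mid z_j)$. Write $x=(1,z')'$.

**(B1)** The empirical distribution of $z_1,\dots,z_n$ converges weakly, together with its second moments, to a distribution $P$ with mean $\mu$ and finite second moments. Every hyperplane of $\mathbb R^d$ is $P$-null.

**(B2)** $F(y\mid z)$ has a density $f(y\mid z)$ that is bounded and jointly continuous.

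**(B3)** For each $u\in\mathcal U$ there is $\beta(u)$ with $\int\{F(x'\beta(u)\mid z)-u\}x\,dP=0$ and $\int f(x'\beta(u)\mid z)\,dP>0$.

Assumption (B1) holds almost surely for a sample from any density with finite variance. Assumption (B3) allows heteroscedasticity and misspecification. No moment of $y$ is required.

Let $P_u$ be the distribution with $dP_u/dP$ proportional to $f(x'\beta(u)\mid z)$. For $Z_1,\dots,Z_p$ drawn independently from $P_u$, define
$$D=\left|\det\begin{pmatrix}1&\cdots&1\\ Z_1&\cdots&Z_p\end{pmatrix}\right|,\qquad D_i=\big|\det(Z_j-\mu)_{j\ne i}\big|,\qquad \chi(u)=\frac{\mathbb E\big[D\sum_{i=1}^pD_i\big]}{\mathbb E[D^2]} .$$

**Theorem 3.2.** *Suppose that (B1)–(B3) hold. Then*
$$\lim_{n\to\infty}\frac{\mathbb E[J_n(\mathcal U)]}{n}=\int_{\mathcal U}\chi(u)\,du .$$

Combining the two theorems gives the limit for the whole process.

**Corollary 3.1.** *Let the $V_j$ be i.i.d. from a fixed distribution satisfying (A1), (A2), (B2), and (B3) for all $u\in(0,1)$. Then*
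$$\lim_{n\to\infty}\frac{\mathbb E[J_n]}{n}=\int_0^1\chi(u)\,du<\infty.$$

Finally, the order in Theorem 3.1 cannot be improved, even when $p$ is proportional to $n$.

**Proposition 3.1.** *Let the $V_j$ be i.i.d. from a nondegenerate Gaussian distribution, and let $p\le n/100$. Then $\mathbb E[J_n([1/5,4/5])]\ge cn\sqrt p$ for a universal constant $c>0$.*

In particular, Gaussian data have $\mathbb E[J_n]\asymp n\sqrt p$ uniformly over $p\le n/\log^4n$.

## 4. Evaluation of the limit constant

Suppose that $y=x'\beta_0+\varepsilon$ with $\varepsilon$ independent of $z$. Then $P_u=P$, so $\chi$ is constant in $u$ and depends only on the design distribution.

**Proposition 4.1.** *Let $P_u$ have mean $\mu_u$ and covariance matrix $\Sigma_u$. Then*
$$1\le\chi(u)\le\big[p\{1+(\mu_u-\mu)'\Sigma_u^{-1}(\mu_u-\mu)\}\big]^{1/2}.$$
*If $P_u=P$ is Gaussian, then*
$$\chi(u)=\frac2\pi\Big\{\sqrt{p-1}+\arcsin\frac1{\sqrt p}\Big\}.$$

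*Proof.* Subtract $\mu$ from every $Z_j$ and expand along the row of ones. This gives $D\le\sum_iD_i$, which is the lower bound. We also have
$$\mathbb E[D^2]=p!\det\Sigma_u,\qquad \mathbb E[D_1^2]=d!\det\{\Sigma_u+(\mu_u-\mu)(\mu_u-\mu)'\}.$$
The upper bound follows from the Cauchy–Schwarz inequality.

In the Gaussian case we may take $P=N(0,I_d)$. The vector of signed maximal minors of $(Z_1,\dots,Z_p)$ then has a rotation-invariant distribution. The absolute values of its coordinates are the $D_i$, and the absolute value of their sum is $D$. By homogeneity, with $g\sim N(0,I_p)$,
$$\chi(u)=\frac{p\,\mathbb E|g_1\,\mathbf 1'g|}{\mathbb E(\mathbf 1'g)^2}=\mathbb E|g_1\,\mathbf 1'g|.$$
For standard normal variables with correlation $\varrho$, the mean absolute product is $(2/\pi)(\sqrt{1-\varrho^2}+\varrho\arcsin\varrho)$. Taking $\varrho=p^{-1/2}$ gives the formula. ∎

The Gaussian formula gives the following limiting numbers of solutions per observation.

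| $p$ | 2 | 3 | 5 | 10 | 20 | 50 |
|---|---|---|---|---|---|---|
| $\chi$ | 1.14 | 1.29 | 1.57 | 2.11 | 2.92 | 4.55 |

## 5. Proof of Theorem 3.1

The proof has three parts. We bound the number of bases with good margins, compare all bases with these, and take expectations. Constants depend only on $C_1$. Put $L=\log(en/p)$, so that $\binom np\le e^{pL}$.

### 5.1. Reduction of the problem

**Lemma 5.1.** *Let $m,t>0$, and let $I,I'$ be intervals. Consider the bases that have a certificate $w\in[m,1-m]^h$ at a level in $I$, and that satisfy $q_h\in I'$ and $|r_j|\ge t$ for all $j\notin h$. Their number is at most*
$$1+\{n|I||I'|/(mt)\}^{1/2}.$$

*Proof.* Take two such bases $h\ne h'$, with levels $u,u'$. Let $a$ be the weight vector of $h$, and let $r_j'$ be the residuals of $h'$. Since $\sum_j(u-a_j)x_j=0$,
$$S_u(\beta_{h'})-S_u(\beta_h)=\sum_j\{a_j(r_j')^++(1-a_j)(r_j')^-\}\ge mt,$$
where the inequality uses any one index in $h\setminus h'$.

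On the other hand, $S_u(\beta)=S_{u'}(\beta)+n(u-u')(\bar y-\bar x'\beta)$, and $\beta_{h'}$ minimizes $S_{u'}$. Hence
$$n(u'-u)(q_{h'}-q_h)\ge mt.$$
Order the bases by level, so that their heights increase as well. Sum the square roots of this inequality over consecutive pairs and apply the Cauchy–Schwarz inequality. ∎

For $s>0$, let
$$Q(s)=\max_j|y_j|\ \wedge\ \Big(s^{-1}\sum_j|y_j|^3\Big)^{1/3}.$$
By Hölder's inequality, $Q(s)$ bounds every weighted mean of the $|y_j|$ whose weights lie in $[0,1]$ and sum to at least $s$.

A certificate at level $u$ satisfies $\sum_ja_jy_j\le nuq_h$ and $\sum_j(1-a_j)y_j\ge n(1-u)q_h$. Therefore
$$-Q(nu)\le q_h\le Q(n(1-u)). \tag{5.1}$$

At most one of the bases counted by $J_n$ has $k=0$. Indeed, such a basis spans a lower facet of the convex hull of the data, and by (2.1) its projection contains $\bar z$, almost surely in its interior. Likewise, at most one has $l=0$. Replacing $y$ by $-y$ interchanges $k$ with $l$ and $u$ with $1-u$. It thus suffices to count bases with $1\le k\le l$. For these,
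$$l\ge n/4,\qquad k+p\le3l. \tag{5.2}$$

For $s\in[1,n]$, let $N(s)$ be the number of bases with $1\le k\le l$ that have a certificate with $nu\in[s,2s]$.

### 5.2. Construction of margins

Let $g_j=\nabla\log\pi_j(V_j)$. For a basis $h$, let $\Pi$ be the orthogonal projection onto the subspace parallel to its fitted hyperplane.

**Lemma 5.2.** *Fix $h$. Outside an event of probability at most $4/\binom np$,*
$$\Big\|\sum_{i\in h}g_i\Big\|\le Cp\sqrt L,\qquad \Big\|\Pi\sum_{j\in B}g_j\Big\|\le C\sqrt{kpL},\qquad \Big\|\Pi\sum_{j\in A}g_j\Big\|\le C\sqrt{lpL},$$
*and the last coordinates of the scores satisfy $\sum_j|g_{jp}|\le2n$.*

*Proof.* By (A1),
$$\pi_j(v+\theta)\ge\pi_j(v)\exp\{\theta'\nabla\log\pi_j(v)-\|\theta\|^2/2\}. \tag{5.3}$$
Integration gives $\mathbb E e^{\theta'g_j}\le e^{\|\theta\|^2/2}$. Integration over a half-space gives the same bound conditionally on $V_j$ lying in that half-space, provided $\theta$ is parallel to its boundary.

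Given $(V_i)_{i\in h}$ and the partition $(B,A)$, the other observations are independent and are restricted to such half-spaces. The first three bounds therefore follow from Chernoff's inequality and a $1/2$-net of the unit sphere, which has at most $5^p$ points.

A union bound over signs shows that the last bound fails with probability at most $2^ne^{-2n}\le2^{-n}$. ∎

Write $\beta_h=(b_0,b')'$. Let $a^\circ$ be the weight vector with $w_i=1/2$ for all $i\in h$, and put
$$n^\circ=k+p/2,\qquad z^\circ=\sum_ja_j^\circ z_j/n^\circ,$$
$$e_h=\big(\bar z-z^\circ,\ b'(\bar z-z^\circ)\big)\in\mathbb R^p,\qquad \Gamma_h=\|e_h\|\sqrt{(k+p)pL}.$$
The vector $e_h$ is parallel to the fitted hyperplane.

Let $N^*(s)$ count the bases with $1\le k\le l$ that satisfy $|r_j|\ge1/n$ for $j\notin h$ and have a certificate with
$$nu\in[2s/3,4s],\qquad w_i\wedge(1-w_i)\ge\frac{1\wedge(nu/p)}{3(p\vee4\Gamma_h)}\quad(i\in h). \tag{5.4}$$

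**Lemma 5.3.** $\mathbb E[N(s)]\le4+C\,\mathbb E[N^*(s)]$.

*Proof.* Fix $h$, a partition $(B,A)$ with $1\le k\le l$, and $\epsilon\in\{2^{-i}/p:i\ge0\}$. Let $E_\epsilon$ be the set of samples with the following properties:

- $h$ has this partition and is counted by $N(s)$;
- the bounds of Lemma 5.2 hold;
- $\epsilon$ is the largest value in the grid with $\epsilon\Gamma_h\le1$.

*Step 1: The transformation.* Put $\gamma_j=1$ on $B\cup h$ and $\gamma_j=-(k+p)/l$ on $A$. Define $\Theta_\epsilon$ by
$$z_j\mapsto z_j+\epsilon\gamma_j(\bar z-z^\circ),\qquad \beta_h\mapsto\beta_h,$$
together with $r_j\mapsto r_j-1/n$ on $B$ and $r_j\mapsto r_j+1/n$ on $A$. Thus the points slide along the fitted hyperplane, and those outside $h$ are also pushed away from it.

In the coordinates $(z,\beta_h,(r_j)_{j\notin h})$, Lebesgue measure has density $|\det X_h|$. This density is preserved, because the $z_i$, $i\in h$, undergo a common translation.

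Since $\sum_j\gamma_j=0$, the mean $\bar z$ is preserved, and $\bar z-z^\circ$ is multiplied by $1-\epsilon$. On each of the $d$ covariate columns the map is a rank-one perturbation of the identity with determinant $1-\epsilon$. Hence $\Theta_\epsilon$ is injective, with Jacobian $(1-\epsilon)^d\ge e^{-1}$. It preserves the partition on $E_\epsilon$ and multiplies $\Gamma_h$ by $1-\epsilon$.

*Step 2: The image has margins.* Let $a$ be the weight vector of a certificate with $nu\in[s,2s]$. The probability vector
$$\lambda=(1-\epsilon)\frac a{nu}+\epsilon\frac{a^\circ}{n^\circ}$$
is supported on $B\cup h$ and satisfies $\sum_j\lambda_jz_j=\bar z-\epsilon(\bar z-z^\circ)$. The $\lambda$-mean of the transformed covariates is therefore $\bar z$.

Define $u'$ by
$$\frac1{nu'}=\frac{1-\epsilon}{nu}+\frac{\epsilon}{n^\circ}.$$
Then $nu'\lambda$ equals $1$ on $B$, and it defines a certificate $w'$ at level $u'$ for the transformed sample. Since $n^\circ\ge nu/2$ and $\epsilon\le1/2$, we have $nu'\in[2s/3,4s]$. Since $nu'\ge k$,
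$$w_i'\wedge(1-w_i')\ge\frac{\epsilon\,nu'}{2k+p}\ge\frac\epsilon3\Big(1\wedge\frac{nu'}p\Big).$$

Let $\Gamma_h'$ be the transformed value of $\Gamma_h$. If $\epsilon<1/p$, maximality gives $1/4<\epsilon\Gamma_h'\le1$. Thus in every case $\epsilon\ge1/(p\vee4\Gamma_h')$, and $h$ is counted by $N^*(s)$ in the transformed sample. The same inequality shows that a sample belongs to $\Theta_\epsilon(E_\epsilon)$ for at most three values of $\epsilon$.

*Step 3: The density changes by a bounded factor.* The displacement of $V_j$ is $\epsilon\gamma_je_h$ plus a vertical vector of length at most $1/n$. By (5.2), $\sum_j\gamma_j^2\le4(k+p)$. By Lemma 5.2 and (5.2),
$$\Big\|\Pi\sum_j\gamma_jg_j\Big\|\le C\sqrt{(k+p)pL}.$$
It follows from (5.3) that, on $E_\epsilon$, the logarithm of the joint density decreases by at most
$$C\epsilon\Gamma_h+\frac1n\sum_j|g_{jp}|+4(k+p)\epsilon^2\|e_h\|^2+\frac1n\le C.$$
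Hence $\mathbb P(E_\epsilon)\le C\,\mathbb P(\Theta_\epsilon(E_\epsilon))$.

Now sum over $\epsilon$, over partitions and over $h$. Images belonging to different partitions are disjoint, and the exceptional events of Lemma 5.2 contribute at most $4$ in total. ∎

### 5.3. Completion of the proof

Let
$$R=\max\Big\{\Big\|\sum_{i\in h}t_i\tilde z_i\Big\|:\ |h|=p,\ |t_i|\le1\Big\}.$$
By (A2) and a union bound over subsets, signs and a net of the sphere, $\mathbb E[R]\le Cp\sqrt L$. Also $\mathbb E[Q(s)]\le C_1(n/s)^{1/3}$.

Consider a basis counted by $N^*(s)$. By (5.1) and (5.2), $|q_h|\le CQ(s)$. Equation (2.1) and the identity $b'\tilde z_i=y_i-q_h$ give
$$n^\circ e_h=\sum_{i\in h}(w_i-1/2)\,(\tilde z_i,\ y_i-q_h).$$
Since $k+p\ge(2/3)(s\vee p)$, we obtain
$$p\vee4\Gamma_h\le Cp\,\Lambda_s,\qquad \Lambda_s=1+\Big\{\frac Rp+Q(s\wedge p)\Big\}\Big(\frac{pL}{s\vee p}\Big)^{1/2}.$$

Apply Lemma 5.1 with $t=1/n$, $|I|\le4s/n$, $|I'|\le CQ(s)$ and $1/m\le Cp\Lambda_s(s\vee p)/s$. Together with Lemma 5.3 and the Cauchy–Schwarz inequality, this yields
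$$\mathbb E[N(s)]\le C+C\big\{np(s\vee p)\,\mathbb E[Q(s)]\,\mathbb E[\Lambda_s]\big\}^{1/2}.$$

If $s\ge p$, then
$$\mathbb E[\Lambda_s]\le1+C(n/p)^{1/3}(pL/s)^{1/2}\le C(n/s)^{1/2},$$
because $(p/n)^{1/6}\sqrt L$ is bounded. If $s<p$, then $\mathbb E[\Lambda_s]\le CL(1+\mathbb E[Q(s)])$. Therefore
$$\mathbb E[N(s)]\le\begin{cases}Cn\sqrt p\,(s/n)^{1/12},&p\le s\le n,\\[2pt] Cp\sqrt{nL}\,(1+\mathbb E[Q(s)]),&1\le s<p.\end{cases}\tag{5.5}$$

Summing over $s=1,2,4,\dots$ and using $Q(s)\le\max_j|y_j|$ proves the first assertion.

For the second assertion, only $s\ge n\tau/2$ occurs. If such an $s$ is smaller than $p$, then $L$, $\mathbb E[Q(s)]$ and the number of these $s$ are bounded in terms of $\tau$ and $C_1$. Since $p\sqrt n\le n\sqrt p$, the result follows. ∎

## 6. Proofs of Theorem 3.2 and Corollary 3.1

### 6.1. Proof of Theorem 3.2

Constants may now depend on the model and on $p$. Write $F_j=F(x_j'\beta\mid z_j)$ and $f_j=f(x_j'\beta\mid z_j)$. Assumption (B1) implies $\sum_j\|\tilde z_j\|^2=O(n)$ and $\max_j\|\tilde z_j\|=o(\sqrt n)$.

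*Step 1: An integral formula.* The vector $\beta_h$ has density $|\det X_h|\prod_{i\in h}f_i$. Given $\beta_h=\beta$, the indicators $\xi_j=1(j\in B)$, $j\notin h$, are independent Bernoulli variables with means $F_j$. Put
$$T_h=\sum_{j\notin h}\xi_j\tilde z_j,\qquad K_h=\Big\{-\sum_{i\in h}w_i\tilde z_i:\ w\in[0,1]^h\Big\}.$$
Let $G_h(\beta)$ be the conditional probability that $h$ has a certificate at a level in $\mathcal U$. Then
$$\mathbb E[J_n(\mathcal U)]=\sum_h|\det X_h|\int G_h(\beta)\prod_{i\in h}f_i\,d\beta. \tag{6.1}$$
By (2.1), the event in question requires $T_h\in K_h$, and the level is within $p/n$ of $n^{-1}\sum_{j\notin h}\xi_j$.

*Step 2: Localization.* Define
$$\tau(\beta)=n^{-1}\sum_jF_j,\qquad m(\beta)=n^{-1}\sum_jF_j\tilde z_j.$$
Every point of $K_h$ is within $o(\sqrt n)$ of $\mathbb E[T_h]-nm(\beta)$. Call the set
$$\operatorname{dist}(\tau,\mathcal U)\le n^{-1/3},\qquad\|m\|\le n^{-1/3}$$
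the *tube*. Outside it, Hoeffding's inequality gives $G_h\le C\exp(-cn^{1/3})$. There are at most $n^p$ bases, so this part of (6.1) is negligible.

The map $\Psi_n(\beta)=n^{-1}\sum_jF_jx_j=(\tau,\ m+\tau\bar z)$ is the gradient of a convex function. Its derivative is $H_n(\beta)=n^{-1}\sum_jf_jx_jx_j'$. Both converge locally uniformly to the corresponding $P$-integrals $\Psi$ and $H$. The matrix $H(\beta(u))$ is positive definite, by (B3) and because hyperplanes are null.

Let $(\tau_n,m_n)$ lie in the tube, with $\tau_n\to u$, and put $v_n=(\tau_n,m_n+\tau_n\bar z)$. Then $v_n\to\Psi(\beta(u))$. For every small $r>0$ and all large $n$,
$$\inf_{\|\theta\|=1}\theta'\{\Psi_n(\beta(u)+r\theta)-v_n\}>0.$$
By monotonicity, the inequality persists for all larger radii. Thus $\Psi_n(\beta)=v_n$ has a solution $\beta_n$, and all solutions lie within $r$ of $\beta(u)$. The solution is unique, because $H_n$ is positive definite there, and $\beta_n\to\beta(u)$.

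By compactness of $\mathcal U$, for large $n$ we may use $(\tau,m)$ as coordinates throughout the tube. The Jacobian $\det H_n$ is bounded away from zero there. Setting $v=\sqrt n\,m$, we obtain
$$\frac{\mathbb E[J_n(\mathcal U)]}n=o(1)+\iint_{\text{tube}}\frac{n^{-p}\sum_h|\det X_h|\,n^{d/2}G_h(\beta)\prod_{i\in h}f_i}{\det H_n(\beta)}\,dv\,d\tau. \tag{6.2}$$

*Step 3: Domination.* For each fixed $t_0$, uniformly in $h$ and over the tube, we claim that for large $n$
$$|\mathbb E e^{\mathrm it'T_h}|\le\exp\Big\{-\sum_{j\notin h}F_j(1-F_j)(1-\cos t'\tilde z_j)\Big\}\le e^{-cn\|t\|^2},\qquad\|t\|\le t_0. \tag{6.3}$$
The first inequality is elementary. For the second, pass to a subsequence along which $\beta\to\beta(u)$. The sum divided by $n\|t\|^2$ converges uniformly in $t$ to
$$\int F(1-F)\,\frac{1-\cos t'(z-\mu)}{\|t\|^2}\,dP .$$
In polar coordinates this function extends continuously to $t=0$. It is positive everywhere, because $0<F<1$ on a set of positive measure and countable unions of hyperplanes are null. This proves (6.3).

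The same argument applies after exponential tilting of $T_h$ by any vector $\lambda\to0$. Such a tilt only multiplies the odds of $\xi_j$ by $e^{\lambda'\tilde z_j}$.

By the inequality of Esseen (1968), the probability that a random vector in $\mathbb R^d$ lies in a given unit cube is at most $C$ times the integral of the modulus of its characteristic function over the unit ball. Under any of these tilts, that probability is therefore at most $Cn^{-d/2}$.

Take a unit cube with center $\omega$ that meets $K_h$. Tilt by $\lambda=c_0(\omega-\mathbb E[T_h])/n$ with $c_0$ small; this vector tends to zero uniformly over the tube. Hoeffding's lemma gives $\mathbb E e^{\lambda'(T_h-\mathbb E T_h)}\le e^{Cn\|\lambda\|^2}$. The original probability of the cube is thus at most
$$Cn^{-d/2}\exp\{-c\|\omega-\mathbb E[T_h]\|^2/n\}\le Cn^{-d/2}e^{-c\|v\|^2}.$$

The set $K_h$ is covered by $C\prod_{i\in h}(1+\|z_i\|)$ unit cubes, and $|\det X_h|\le\prod_{i\in h}(1+\|z_i\|)$. Consequently,
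$$|\det X_h|\,n^{d/2}G_h(\beta)\prod_{i\in h}f_i\le Ce^{-c\|v\|^2}\prod_{i\in h}(1+\|z_i\|)^2. \tag{6.4}$$

*Step 4: Passage to the limit.* Fix $v$ and an interior point $\tau=u$ of $\mathcal U$. Then $G_h$ differs from $\mathbb P(T_h\in K_h)$ by an exponentially small amount.

Along any sequence of bases, Lindeberg's theorem gives $T_h/\sqrt n\Rightarrow N(v,\Omega)$, where
$$\Omega=\int F(1-F)(z-\mu)(z-\mu)'\,dP$$
is evaluated at $\beta(u)$ and is positive definite. Let $\varphi_\Omega$ be the $N(0,\Omega)$ density. Fourier inversion and (6.3) show that
$$n^{d/2}\,\mathbb E[\psi(T_h)]\to\varphi_\Omega(v)\int\psi$$
for every continuous integrable $\psi$ whose Fourier transform has compact support.

Apply this to $\psi_0(\cdot)e^{\mathrm it'\cdot}$, where $\psi_0$ is a strictly positive function of this kind, and use Lévy's continuity theorem. It follows that $n^{d/2}\,\mathbb P(T_h\in\cdot)$ converges vaguely to $\varphi_\Omega(v)$ times Lebesgue measure. This is the nonlattice local limit theorem in the form of Stone (1965).

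The sets $K_h$ are convex. Hence, uniformly over bases whose covariates lie in a fixed bounded set,
$$n^{d/2}G_h-\varphi_\Omega(v)\operatorname{vol}(K_h)\to0,\qquad \operatorname{vol}(K_h)=\sum_{i\in h}\big|\det(\tilde z_j)_{j\in h\setminus\{i\}}\big|.$$
The remaining bases contribute arbitrarily little, by (6.4) and the uniform integrability in (B1).

Put $\bar f=\int f(x'\beta(u)\mid z)\,dP$. The numerator in (6.2) converges to
$$\varphi_\Omega(v)\,\bar f^{\,p}\,\mathbb E\Big[D\sum_iD_i\Big]\Big/p!,$$
and the denominator converges to $\det H(\beta(u))=\bar f^{\,p}\,\mathbb E[D^2]/p!$. The integrand thus tends to $\varphi_\Omega(v)\chi(u)$. By (6.4) it is dominated by $Ce^{-c\|v\|^2}$, which proves the theorem. ∎

### 6.2. Proof of Corollary 3.1

Fix $\tau\in(0,1/4)$ and take $\mathcal U=[\tau,1-\tau]$. Theorem 3.2 applies to every array satisfying (B1). Given $\eta>0$, there is therefore a neighborhood of $P$, in the topology of (B1), with the following property. For all large $n$ and all designs whose empirical distribution lies in it, the conditional mean of $J_n(\mathcal U)/n$ is within $\eta$ of $\int_{\mathcal U}\chi$.

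We may take this neighborhood to be defined by finitely many averages of functions of at most quadratic growth. All moments of $z$ are finite by (A2), so the random design falls outside it with probability $O(n^{-p})$. Since $J_n\le n^p$, we obtain
$$\mathbb E[J_n(\mathcal U)]/n\to\int_{\mathcal U}\chi(u)\,du$$
unconditionally.

A basis with $k>l$ has certificates only at levels of at least $1/4$. By (5.5) and symmetry, the levels outside $\mathcal U$ thus contribute at most $Cn\tau^{1/12}+o(n)$ to $\mathbb E[J_n]$. Letting $\tau\downarrow0$ proves the convergence, and Theorem 3.1 shows that the limit is finite. ∎

## 7. Proof of Proposition 3.1

By invariance, assume that $V_j\sim N(0,I_p)$. All constants in this section are universal.

*Step 1: A random direction.* An *oriented basis* is a set $h$ of $p$ indices together with a unit normal $\nu$ to the hyperplane through its points. Put $t_j=\nu'(V_j-\bar V)$, let $t_*$ be the common value on $h$, and let $B=\{j:t_j<t_*\}$. For $w\in[0,1]^h$, define $a$ as in Section 2.2, and set
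$$u(w)=n^{-1}\sum_ja_j,\qquad \alpha=a-u(w)\mathbf 1,$$
$$\Phi(w)=\sum_j\alpha_jV_j=\sum_ja_j(V_j-\bar V),\qquad N(w)=\nu'\Phi(w).$$

We have $N=\sum_ja_jt_j=-\sum_j(1-a_j)t_j$. Using the first expression when $t_*<0$ and the second when $t_*>0$, we find
$$N(w)\le-n\{u\wedge(1-u)\}|t_*|<0\qquad(0<u<1). \tag{7.1}$$

Condition (2.1) says that $\Phi(w)$ is vertical. By (7.1), certificates therefore correspond exactly to oriented bases and vectors $w$ for which $\Phi(w)$ lies on the open downward vertical ray. The distribution of the data is rotation invariant. In computing expectations, we may thus replace this ray by one with an independent, uniformly distributed direction.

*Step 2: Two integrals.* Let $\eta_j\in\mathbb R^d$ be the coordinates of $V_j$ in $\nu^\perp$. Let $\Delta$ be the absolute determinant of the matrix with rows $(1,\eta_i')$, $i\in h$. We use the following consequence of the affine Blaschke–Petkantschin formula [Schneider and Weil (2008), Theorem 7.2.7]. Given $\nu$ and all the $\nu'V_j$, the distribution of $(\eta_1,\dots,\eta_n)$ is the standard normal one reweighted by $\Delta$.

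Let $\mathbb E_0$ denote expectation over unweighted standard normal $\eta_j$, with the conditioning variables fixed. Put
$$g=\frac{\sum_j\alpha_j\eta_j}{\|\alpha\|},\qquad \zeta_j=\eta_j-\bar\eta-\frac{t_*\|\alpha\|}{N}g,\qquad W=\frac{|N|}{\|\Phi\|^{p}}=\frac{|N|}{(N^2+\|\alpha\|^2\|g\|^2)^{p/2}} .$$
Let $Z_i$ be the $d\times d$ matrix with rows $\zeta_j'$, $j\in h\setminus\{i\}$. Define
$$\mathcal I(w)=\mathbb E_0[W\Delta^2],\qquad \mathcal I_i(w)=\mathbb E_0[W\Delta|\det Z_i|].$$

A uniformly directed ray meets a parametrized piece of a hyperplane with probability proportional to $\int|\det(\Phi,\partial\Phi)|\,\|\Phi\|^{-p}$. On a slice $\{u(w)=u\}$, parametrized by $d$ of the coordinates of $w$, the absolute determinant is $|N|\Delta$. On the face $\{w_i=0\}$ it is $|N||\det Z_i|$.

At each level some basis is optimal. Integrating this fact over $u\in[1/4,3/4]$ gives
$$\frac n2\le\kappa\,\mathbb E\sum_{(h,\nu)}\int1\{u(w)\in[1/4,3/4]\}\,\mathcal I(w)\,dw, \tag{7.2}$$
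where $\kappa^{-1}$ is $\mathbb E_0[\Delta]$ times the area of the unit sphere.

Almost every open ray meets at most two facets of the parallelepiped $\Phi([0,1]^h)$. Hence, with the same $\kappa$,
$$2\,\mathbb E[J_n([1/5,4/5])]\ge\kappa\,\mathbb E\sum_{(h,\nu)}\sum_{i\in h}\int_{w_i=0}1\{u(w)\in[1/5,4/5]\}\,\mathcal I_i(w)\,dw_{-i}. \tag{7.3}$$

*Step 3: An upper bound for $\mathcal I$.* Let the columns of the $p\times d$ matrix $O$ be an orthonormal basis of $\mathbf 1^\perp$, and let $\eta_h$ have rows $\eta_i'$, $i\in h$. Then $\Delta=\sqrt p\,|\det(O'\eta_h)|$.

Choose $O$ so that only the first coordinate of $O'\alpha_h/\|\alpha\|$ can be nonzero, and call this coordinate $\varrho$. Given $g$, the rows of $O'\eta_h$ are independent. The first is $N(\varrho g,(1-\varrho^2)I_d)$, and the others are standard normal. Thus
$$\mathbb E_0[\Delta^2\mid g]=p\,(d-1)!\,\{\varrho^2\|g\|^2+(1-\varrho^2)d\}.$$
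Since $W$ decreases in $\|g\|$, we have $\mathbb E_0[W\|g\|^2]\le d\,\mathbb E_0[W]$. Therefore
$$\mathcal I(w)\le p!\,\mathbb E_0[W(w)]. \tag{7.4}$$

*Step 4: A lower bound for $\mathcal I_i$.* Suppose that $u(w)\in[1/5,4/5]$, so that $\|\alpha\|^2\ge(n-p)/25$. Given $g$, the matrix with rows $\zeta_j'$, $j\in h$, has independent Gaussian columns. Their common covariance matrix is
$$\Lambda=I_p-\mathbf 1\mathbf 1'/n-\alpha_h\alpha_h'/\|\alpha\|^2 .$$
Because $p\le n/100$, we have $I_p/2\preceq\Lambda\preceq I_p$. Also, $I_p-\Lambda$ has rank at most two.

A common translation of the $\eta_j$ leaves $\Delta$ unchanged, so $\Delta=|\det Z_i|\,|1-\zeta_i'Z_i^{-1}\mathbf 1|$. Given $Z_i$ and $g$, the vector $\zeta_i$ is Gaussian with covariance at least $I_d/2$. Consequently,
$$\mathbb E_0[\Delta|\det Z_i|\mid g]\ge c\,\mathbb E_0\big[(\det Z_i)^2\,\|Z_i^{-1}\mathbf 1\|\ \big|\ g\big].$$

Let $\Lambda_i$ be $\Lambda$ with row and column $i$ removed. Then $\det\Lambda_i\ge1/4$ and $\|\Lambda_i^{-1/2}\mathbf 1\|\ge\sqrt d$. Multiply $Z_i$ on the left by $\Lambda_i^{-1/2}$, and then by an orthogonal matrix that takes $\Lambda_i^{-1/2}\mathbf 1$ to the first coordinate axis. The result has independent normal entries of unit variance, with arbitrary means.

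Let $\mathcal V$ be the volume spanned by its last $d-1$ rows, and let $\delta$ be the distance of its first row from their span. Then
$$(\det Z_i)^2\,\|Z_i^{-1}\mathbf 1\|\ge\frac{\sqrt d}4\,\mathcal V^2\delta .$$
Given the other rows, $\delta$ has mean at least $\sqrt{2/\pi}$. Exposing the last $d-1$ rows one at a time gives $\mathbb E_0[\mathcal V^2\mid g]\ge d!$. Hence
$$\mathcal I_i(w)\ge c\sqrt d\;d!\;\mathbb E_0[W(w)]. \tag{7.5}$$

*Step 5: Comparison.* Let $u(w)\in[1/4,3/4]$, and let $w^i$ be $w$ with its $i$th coordinate replaced by zero. Then $u(w^i)\in[1/5,4/5]$.

By (7.1), this replacement changes $N$ by a relative amount of at most $4/n$. It changes $\|\alpha\|^2=\sum_ja_j^2-nu^2$ by at most $3$, which is a relative amount of at most $C/n$. The vector $g$ is standard normal at both points, and $p\le n$. Therefore $\mathbb E_0[W(w^i)]\ge c\,\mathbb E_0[W(w)]$.

By (7.4) and (7.5),
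$$\mathcal I_i(w^i)\ge c\,p^{-1/2}\,\mathcal I(w).$$
Integrate this inequality over $\{w\in[0,1]^h:u(w)\in[1/4,3/4]\}$ and sum over the $p$ indices $i\in h$. The right side of (7.3) is then at least $c\sqrt p$ times the right side of (7.2). This gives $\mathbb E[J_n([1/5,4/5])]\ge cn\sqrt p$. ∎

## References

Bach, E., Black, A. E., Huiberts, S. and Kafer, S. (2026). Beyond smoothed analysis: Analyzing the simplex method by-the-book. *Proc. STOC 2026*. arXiv:2510.21613.

Bach, E. and Huiberts, S. (2025). Optimal smoothed analysis of the simplex method. *Proc. FOCS 2025*. arXiv:2504.04197.

Bassett, G. and Koenker, R. (1982). An empirical quantile function for linear models with iid errors. *J. Amer. Statist. Assoc.* **77** 407–415.

Borgwardt, K. H. (1987). *The Simplex Method: A Probabilistic Analysis*. Springer, Berlin.

Esseen, C.-G. (1968). On the concentration function of a sum of independent random variables. *Z. Wahrsch. Verw. Gebiete* **9** 290–308.

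Gutenbrunner, C. and Jurečková, J. (1992). Regression rank scores and regression quantiles. *Ann. Statist.* **20** 305–330.

Huiberts, S., Lee, Y. T. and Zhang, X. (2025). Upper and lower bounds on the smoothed complexity of the simplex method. *TheoretiCS* **4**, Article 23.

Jurečková, J., Schindler, M. and Picek, J. (2017). Empirical regression quantile process with possible application to risk analysis. arXiv:1710.06638.

Kato, K. (2012). Estimation in functional linear quantile regression. *Ann. Statist.* **40** 3108–3136.

Koenker, R. and Bassett, G. (1978). Regression quantiles. *Econometrica* **46** 33–50.

Koenker, R. and d'Orey, V. (1987). Computing regression quantiles. *Appl. Statist.* **36** 383–393.

Portnoy, S. (1991). Asymptotic behavior of the number of regression quantile breakpoints. *SIAM J. Sci. Statist. Comput.* **12** 867–883.

Schneider, R. and Weil, W. (2008). *Stochastic and Integral Geometry*. Springer, Berlin.

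Stone, C. (1965). A local limit theorem for nonlattice multi-dimensional distribution functions. *Ann. Math. Statist.* **36** 546–551.
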